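\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\GS}{\mathcal{S}^{[\omega]}_{[\V]}}
\newcommand{\ZV}{\mathcal{Z}^{[\omega]}_{[\V]}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cM}{\mathrm{M}}
\newcommand{\cN}{\mathrm{N}}
\newcommand{\DN}{(\mathrm{DN})}
\newcommand{\OO}{(\overline{\overline{\Omega}})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ultrabornological weighted $(PLB)$-spaces]{Ultrabornological weighted $(PLB)$-spaces of ultradifferentiable functions: a direct proof}
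\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Debrouwere and Neyt that characterizes the ultrabornological and the barrelled weighted $(PLB)$-spaces of ultradifferentiable functions by a condition on the weight system. The method is to evaluate seminorms on the time-frequency shifts of a single function. It needs no Gabor frames, no auxiliary $(PLB)$-spaces and no results on projective spectra. It applies whenever the underlying Gelfand-Shilov space is non-trivial.
\end{abstract}

\maketitle

\section{Introduction}

A $(PLB)$-space is the projective limit of a sequence of $(LB)$-spaces. Every $(LB)$-space is ultrabornological, but this property may be lost in the projective limit. The model positive result is Grothendieck's theorem \cite{Gro} that the space $\mathcal{O}_M$ of slowly increasing smooth functions is ultrabornological. His proof passes through the sequence space $s\,\widehat{\otimes}\,s'$. A later proof by Larcher and Wengenroth \cite{LW} uses the derived projective limit functor.

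Debrouwere and Neyt \cite{DN1} introduced ultradifferentiable counterparts $\ZV$ of $\mathcal{O}_M$, of Beurling and of Roumieu type. A weight function $\omega$ governs their regularity and a weight system $\V$ governs their growth. The main theorem of that article \cite[Theorem 5.1]{DN1} says that, under standard hypotheses, $\ZV$ is ultrabornological if and only if it is barrelled, and that this happens precisely when $\V$ satisfies $\DN$ in the Beurling case and $\OO$ in the Roumieu case. The necessity of these conditions was proved there assuming that the Gelfand-Shilov space $\GS$ contains dual Gabor windows. In \cite{DN2} the same authors weakened this assumption to $\GS\neq\{0\}$.

The known proofs rest on the theory of projective spectra. For sufficiency, $\ZV$ is embedded as a complemented subspace into a weighted $(PLB)$-space of continuous functions. That space is ultrabornological by a theorem of Agethen, Bierstedt and Bonet \cite{ABB}, obtained with the derived projective limit functor. For necessity, \cite{DN1} uses Gabor frames and a second theorem from \cite{ABB}. The argument in \cite{DN2} shows instead that the defining spectrum is strongly reduced, obtains an inequality for dual norms from \cite[Theorem 3.3.6]{Wen}, and evaluates it with the short-time Fourier transform.

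The aim of this article is to prove the theorem, in the stronger form of \cite{DN2}, without these tools. Let $e_z$, $z\in\R^{2d}$, be the time-frequency shifts of one function. By Fourier inversion, every $f\in\ZV$ is an integral of the $e_z$ with coefficients $u_z(f)$. A seminorm $q$ that is bounded on Banach discs is therefore controlled by the scalar function $z\mapsto q(e_z)$. Restricting $q$ to Fr\'echet subspaces gives many upper bounds for this function, and a geometric mean of two such bounds yields the continuity of $q$. Conversely, if the condition on $\V$ fails, a weighted supremum of countably many $|u_z|$ defines a barrel that is not a neighbourhood of zero. This uses only the identity $u_z(e_z)=1$, so no biorthogonality is needed.

Several ingredients have a history. The short-time Fourier transform \cite{Groe} was applied to $\mathcal{O}_M$ in \cite{BO} and to $\ZV$ in \cite{DN1,DN2}. The two estimates in Proposition \ref{p:est} are versions of \cite[Lemmas 7.1 and 7.2]{DN1}, and we prove them here. Taking geometric means of weights, and balancing two weights through a free parameter, are devices going back to Vogt \cite{V87}; see also \cite{Weg} and \cite[Lemma 6.4]{DN1}. Our barrel follows the pattern of the usual arguments for the necessity of Vogt's condition $(wQ)$ \cite{V92,Wen,ABB}. The contribution of this article is to run these scalar arguments directly on $\ZV$.

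Sections \ref{s:w} and \ref{s:gs} contain the definitions and three elementary lemmas. The theorem is stated in Section \ref{s:main} and proved in Section \ref{s:proof}.

\section{Weight functions and weight systems}\label{s:w}

We write $\N=\{0,1,\dots\}$ and $\Z_+=\{1,2,\dots\}$. The letter $C$ denotes a positive constant that may change from one occurrence to the next.

A \emph{weight function} \cite{BMT} is a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2s)=O(\omega(s))$ as $s\to\infty$;
\item[$(\gamma)$] $\log s=o(\omega(s))$ as $s\to\infty$;
\item[$(\delta)$] $\phi(x)=\omega(e^x)$ is convex on $[0,\infty)$.
\end{itemize}
For $\xi\in\R^d$ we put $\omega(\xi)=\omega(|\xi|)$. With $\phi^*(y)=\sup_{x\geq0}(xy-\phi(x))$, we set
\[
W_h(p):=\exp\Big(\frac1h\phi^*(hp)\Big)=\sup_{s\geq1}s^pe^{-\omega(s)/h},\qquad h>0,\ p\geq0.
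\]
This quantity is non-decreasing in $h$ and in $p$.

\begin{lemma}\label{l:W}
There is $L\in\Z_+$ such that for each $h>0$ there is $C>0$ with
\begin{gather}
W_h(p)W_h(p')\leq W_h(p+p'),\qquad s^p\leq Ce^{\omega(s)/h}W_h(p),\label{W1}\\
4^pW_h(p)\leq CW_{Lh}(p),\label{W2}\\
\inf_{k\in\N}\,(2d/s)^kW_h(k)\leq Ce^{-2\omega(s)/(Lh)},\label{W3}
\end{gather}
for all $p,p'\in\N$ and $s>0$.
\end{lemma}

\begin{proof}
For the first inequality in \eqref{W1}, replace the variables in the two suprema by their maximum. The second holds by definition if $s\geq1$, and follows from $W_h(p)\geq e^{-\omega(1)/h}$ if $s<1$.

By $(\alpha)$ there is $L\in\Z_+$ with $\omega(s)\geq4\omega(4ds)/L-1$ for all $s\geq0$. In particular $4^ps^pe^{-\omega(s)/h}\leq e^{1/h}(4s)^pe^{-\omega(4s)/(Lh)}$, which gives \eqref{W2}.

In \eqref{W3} we may take $k=0$ if $s\leq2d$. Otherwise, let $\sigma=s/(2d)>1$ and let $y\geq0$ be the slope of a supporting line of $\phi/h$ at $\log\sigma$. Then $W_h(y)=\sigma^ye^{-\omega(\sigma)/h}$. For $k=\lfloor y\rfloor$, condition $(\gamma)$ and the choice of $L$ give
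\[
\sigma^{-k}W_h(k)\leq\sigma e^{-\omega(\sigma)/h}\leq Ce^{-\omega(\sigma)/(2h)}\leq Ce^{-2\omega(s)/(Lh)}.\qedhere
\]
\end{proof}

A \emph{weight system} is a family $\V=\{v_\lambda\mid\lambda>0\}$ of continuous functions on $\R^d$ with $1\leq v_\lambda\leq v_\mu$ whenever $\mu\leq\lambda$. The following conditions are taken from \cite{DN1}. All inequalities are to hold for all $x,y\in\R^d$.
\begin{itemize}
\item[$(\cM)$] $\forall\lambda\ \exists\mu,\nu\leq\lambda\ \exists C:\ v_\lambda(x+y)\leq Cv_\mu(x)v_\nu(y)$;
\item[$\{\cM\}$] $\forall\mu,\nu\ \exists\lambda\geq\mu,\nu\ \exists C:\ v_\lambda(x+y)\leq Cv_\mu(x)v_\nu(y)$;
\item[$(\cN)$] $\forall\lambda\ \exists\mu\leq\lambda:\ v_\lambda/v_\mu\in L^1$;
\item[$\{\cN\}$] $\forall\mu\ \exists\lambda\geq\mu:\ v_\lambda/v_\mu\in L^1$;
\item[$\DN$] $\exists\lambda\ \forall\mu\leq\lambda\ \forall\theta\in(0,1)\ \exists\nu\leq\mu\ \exists C:\ v_\mu\leq Cv_\lambda^\theta v_\nu^{1-\theta}$;
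\item[$\OO$] $\forall\lambda\ \exists\mu\geq\lambda\ \forall\nu\geq\mu\ \forall\theta\in(0,1)\ \exists C:\ v_\mu\leq Cv_\lambda^\theta v_\nu^{1-\theta}$.
\end{itemize}
Square brackets stand for round ones in the Beurling case and for curly ones in the Roumieu case. Where a statement differs between the two cases, the Roumieu version is given in parentheses. Since $\V$ is monotone, we may and shall round its parameters to elements of $\{1/n\mid n\in\Z_+\}$ (of $\Z_+$).

\begin{lemma}\label{l:MN}
Let $\V$ satisfy $[\cM]$ and $[\cN]$. For every $\lambda$ there is $\mu$ (for every $\mu$ there is $\lambda$) such that, for some $g\in L^1\cap L^\infty$,
\begin{equation}\label{MN}
v_\lambda(x+y)\leq g(x)g(y)v_\mu(x)v_\mu(y),\qquad x,y\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Apply $(\cM)$ and then $(\cN)$ (apply $\{\cN\}$ and then $\{\cM\}$). We obtain $\kappa\geq\mu$ with $v_\lambda(x+y)\leq Cv_\kappa(x)v_\kappa(y)$ and $v_\kappa/v_\mu\in L^1$. Take $g=\sqrt{C}\,v_\kappa/v_\mu$.
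\end{proof}

\section{Gelfand-Shilov spaces and time-frequency shifts}\label{s:gs}

The \emph{Gelfand-Shilov space} $\GS$ consists of those $\psi\in C^\infty(\R^d)$ such that for all $h,\mu>0$ (for some, and hence all sufficiently large, $h,\mu>0$) there is $C>0$ with
\begin{equation}\label{psi}
|\psi^{(\alpha)}(t)|\leq C\,W_h(|\alpha|)/v_\mu(t),\qquad\alpha\in\N^d,\ t\in\R^d.
\end{equation}

\begin{lemma}\label{l:window}
Let $\V$ satisfy $[\cM]$ and $[\cN]$, and let $\GS\neq\{0\}$. There is $\psi\in\GS$ with $\int\psi(t)\psi(-t)\dd t=1$. All derivatives of $\psi$ vanish at infinity.
\end{lemma}

\begin{proof}
Taking $y=0$ in \eqref{MN} shows that $1/v_\mu\in L^1$. So the derivatives of every element of $\GS$ all lie in $L^1\cap L^\infty$, and therefore vanish at infinity. Let $0\neq\varphi\in\GS$. As $\widehat\varphi^{\,2}\neq0$, we have $(\varphi*\varphi)(2t_0)\neq0$ for some $t_0$. By \eqref{MN}, the space $\GS$ is invariant under translations. Let $\psi$ be a suitable complex multiple of $\varphi(\,\cdot+t_0)$.
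\end{proof}

Given such a $\psi$ and $z=(x,\xi)\in\R^{2d}$, we define
\[
e_z(t)=e^{i\xi\cdot t}\psi(x-t),\qquad u_z(f)=\int_{\R^d}f(t)\psi(t-x)e^{-i\xi\cdot t}\dd t.
\]
Thus $z\mapsto u_z(f)$ is a short-time Fourier transform of $f$, and $u_z(e_z)=1$.

\section{Statement of the main result}\label{s:main}

For $h,\lambda>0$, let $\ZZ^{\omega,h}_{v_\lambda}$ be the Banach space of all $f\in C^\infty(\R^d)$ for which the norm
\[
\sup_{\alpha\in\N^d}\sup_{t\in\R^d}\frac{|f^{(\alpha)}(t)|}{v_\lambda(t)W_h(|\alpha|)}
\]
is finite. The spaces introduced in \cite{DN1} are
\[
\ZZ^{(\omega)}_{(\V)}=\varprojlim_{h\to0^+}\varinjlim_{\lambda\to0^+}\ZZ^{\omega,h}_{v_\lambda},\qquad
\ZZ^{\{\omega\}}_{\{\V\}}=\varprojlim_{\lambda\to\infty}\varinjlim_{h\to\infty}\ZZ^{\omega,h}_{v_\lambda}.
\]

\begin{theorem}[Debrouwere and Neyt \cite{DN1,DN2}]\label{t:main}
Let $\omega$ be a weight function, let $\V$ be a weight system satisfying $[\cM]$ and $[\cN]$, and assume that $\GS\neq\{0\}$. The following are equivalent:
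\begin{itemize}
\item[$(i)$] $\V$ satisfies $\DN$ in the Beurling case and $\OO$ in the Roumieu case.
\item[$(ii)$] $\ZV$ is ultrabornological.
\item[$(iii)$] $\ZV$ is barrelled.
\end{itemize}
\end{theorem}

This contains both parts of \cite[Theorem 5.1]{DN1}, because a Gabor accessible space contains a non-zero window. The identification of $\ZV$ with a multiplier space \cite[Theorem 5.3]{DN1} is a separate result, which we neither use nor reprove.

We shall use three textbook facts \cite{MV}. A locally convex space is ultrabornological if and only if every seminorm that is bounded on its Banach discs is continuous. Fr\'echet spaces are ultrabornological. Ultrabornological spaces are barrelled, which is the implication $(ii)\Rightarrow(iii)$.

\section{Proof of the main result}\label{s:proof}

Fix $\psi$ as in Lemma \ref{l:window}. To treat both cases together, we attach to $N,n\in\Z_+$ the parameters $(h,\lambda)=(1/N,1/n)$ in the Beurling case and $(h,\lambda)=(n,N)$ in the Roumieu case. We write $X_{N,n}=\ZZ^{\omega,h}_{v_\lambda}$, with norm $\|\cdot\|_{N,n}$, and
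\[
X_N=\varinjlim_nX_{N,n},\qquad\ZZ=\varprojlim_NX_N=\ZV.
\]
We also set $a_{N,n}(x,\xi)=e^{\omega(\xi)/h}/v_\lambda(x)$. Explicitly, with $r=e^{\omega(\xi)}\geq1$,
\[
a_{N,n}=\frac{r^N}{v_{1/n}(x)}\quad\text{(Beurling)},\qquad a_{N,n}=\frac{r^{1/n}}{v_N(x)}\quad\text{(Roumieu)}.
\]
Both $\|\cdot\|_{N,n}$ and $a_{N,n}$ increase with $N$ and decrease with $n$. The next proposition contains all the analysis that we need.

\begin{proposition}\label{p:est}
For every $N$ there is $M$ such that for every $m$ there are $n$, $C>0$ and $G\in L^1\cap L^\infty(\R^{2d})$ with the following properties.
\begin{itemize}
\item[$(a)$] The map $z\mapsto e_z$ is continuous into $X_{N,n}$, and $\|e_z\|_{N,n}\leq Ca_{M,m}(z)$.
\item[$(b)$] For $f\in X_{M,m}$ the function $z\mapsto u_z(f)$ is continuous, and
\[
a_{N,n}(z)|u_z(f)|\leq G(z)\|f\|_{M,m}.
\]
\end{itemize}
Moreover, for $f\in\ZZ$ and $t\in\R^d$,
\begin{equation}\label{inv}
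(2\pi)^df(t)=\int_{\R^d}\int_{\R^d}u_{(x,\xi)}(f)\,e_{(x,\xi)}(t)\dd\xi\dd x.
\end{equation}
\end{proposition}

\begin{proof}
In the Beurling case, put $M=LN$, $h=1/M$ and $\lambda=1/m$, and choose $\mu=1/n$ by Lemma \ref{l:MN}. In the Roumieu case, monotonicity allows us to assume that $N$ and $m$ are so large that \eqref{psi} holds with $\mu=N$ and $h=m$. Choose $\lambda=M$ by Lemma \ref{l:MN} and put $n=Lm$. In both cases $M$ does not depend on $m$, and \eqref{MN} and \eqref{psi} hold. The parameters attached to $(M,m)$ are $(h,\lambda)$, and those attached to $(N,n)$ are $(Lh,\mu)$.

$(a)$ By \eqref{MN}, $v_\lambda(x)\leq Cv_\mu(t)v_\mu(x-t)$. The Leibniz rule, \eqref{W1} and \eqref{W2} give
\[
|e_z^{(\alpha)}(t)|\leq C\,2^{|\alpha|}W_h(|\alpha|)\frac{e^{\omega(\xi)/h}}{v_\mu(x-t)}\leq C\,2^{-|\alpha|}\,v_\mu(t)W_{Lh}(|\alpha|)\,a_{M,m}(z).
\]
This proves the norm estimate. It also shows that the large $|\alpha|$ contribute arbitrarily little to the norm, locally uniformly in $z$. For fixed $\alpha$, the map $z\mapsto e_z^{(\alpha)}$ is continuous into $L^\infty$, since the derivatives of $\psi$ vanish at infinity. Hence $z\mapsto e_z$ is continuous into $X_{N,n}$.

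$(b)$ Let $\|f\|_{M,m}\leq1$ and $f_x=f\,\psi(\,\cdot-x)$, so that $u_z(f)=\widehat{f_x}(\xi)$. The Leibniz rule, \eqref{W1} and \eqref{MN} give
\begin{equation}\label{fx}
|f_x^{(\alpha)}(x+t)|\leq C\,2^{|\alpha|}W_h(|\alpha|)\frac{v_\lambda(x+t)}{v_\mu(t)}\leq C\,2^{|\alpha|}W_h(|\alpha|)\,g(t)g(x)v_\mu(x).
\end{equation}
With $\alpha=0$, dominated convergence shows that $u_z(f)$ is continuous in $z$. Choose $j$ with $|\xi_j|\geq|\xi|/d$. For all $k\in\N$,
\[
(|\xi|/d)^k|u_z(f)|\leq\|\partial_j^kf_x\|_{L^1}\leq C\,2^kW_h(k)\,g(x)v_\mu(x).
\]
By \eqref{W3}, or by taking $k=0$ if $\xi=0$, we get $|u_z(f)|\leq Cg(x)v_\mu(x)e^{-2\omega(\xi)/(Lh)}$. So $(b)$ holds with $G(z)=Cg(x)e^{-\omega(\xi)/(Lh)}$, which is integrable by $(\gamma)$.

Finally, let $f\in\ZZ$. All derivatives of $f_x$ are integrable by \eqref{fx}, so Fourier inversion gives $\int u_{(x,\xi)}(f)e^{i\xi\cdot t}\dd\xi=(2\pi)^df(t)\psi(t-x)$. Multiply by $\psi(x-t)$ and integrate over $x$ to obtain \eqref{inv}.
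\end{proof}

In particular, each $e_z$ belongs to $\ZZ$, each $u_z$ is continuous on $\ZZ$, and
\begin{equation}\label{coef}
\forall f\in\ZZ\ \forall N\ \exists n:\quad z\mapsto a_{N,n}(z)u_z(f)\ \text{ belongs to }L^1\cap L^\infty.
\end{equation}

\begin{proof}[Proof of $(i)\Rightarrow(ii)$ in Theorem \ref{t:main}]
Let $q$ be a seminorm on $\ZZ$ that is bounded on Banach discs, and put $w(z)=q(e_z)$. For each sequence $(n_N)$, the Fr\'echet space $F=\bigcap_NX_{N,n_N}$ is continuously included in $\ZZ$. Hence $q$ is continuous on $F$.

\smallskip
\emph{Step 1. For every sequence $(k_K)$ in $\Z_+$ there are $K_0$ and $C$ such that}
\begin{equation}\label{local}
w\leq C\max_{K\leq K_0}a_{K,k_K}.
\end{equation}
Indeed, Proposition \ref{p:est}$(a)$ gives for each $N$ indices $K$ and $n_N$ with $\|e_z\|_{N,n_N}\leq C_Na_{K,k_K}(z)$. On the corresponding space $F$, the seminorm $q$ is dominated by finitely many of the norms $\|\cdot\|_{N,n_N}$. This proves \eqref{local}, and also that $w$ is continuous. For a constant sequence $k_K=k$, \eqref{local} says that $w\leq Ca_{K_0,k}$.

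\smallskip
\emph{Step 2. There is $M$ such that $w\leq C_ma_{M,m}$ for every $m$.}

\emph{Beurling case.} Let $\lambda=1/n$ be as in $\DN$. By Step 1, $w\leq Ca_{N,n}$ for some $N$. Fix $m$. For each $K$, condition $\DN$ with $\theta=K/(K+1)$ provides $k_K$ such that $v_{1/m}\leq C_Kv_{1/n}^\theta v_{1/k_K}^{1-\theta}$. Since $N\theta+K(1-\theta)\leq N+1$,
\[
\min\{a_{N,n},a_{K,k_K}\}\leq a_{N,n}^\theta\,a_{K,k_K}^{1-\theta}\leq C_K\,a_{N+1,m}.
\]
Applying \eqref{local} to this sequence $(k_K)$, we find
\[
w\leq C\max_{K\leq K_0}\min\{a_{N,n},a_{K,k_K}\}\leq C\,a_{N+1,m}.
\]
So $M=N+1$ works.

\emph{Roumieu case.} By Step 1, $w\leq Ca_{N,1}$ for some $N$. Let $\mu=M$ correspond to $\lambda=N$ in $\OO$. Fix $m$. By Step 1 again, $w\leq Ca_{K,2m}$ for some $K\geq M$. With $\theta=1/(2m)$, condition $\OO$ gives
\[
w\leq C\,a_{N,1}^\theta\,a_{K,2m}^{1-\theta}\leq\frac{C\,r^{1/m}}{v_N^\theta v_K^{1-\theta}}\leq C\,a_{M,m}.
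\]

\smallskip
\emph{Step 3. The seminorm $q$ is continuous.} Let $f\in\ZZ$. By Proposition \ref{p:est}$(a)$ and \eqref{coef}, for each $N$ there is $n_N$ such that $z\mapsto u_z(f)e_z$ is continuous into $X_{N,n_N}$ and has integrable norm. Its integral therefore exists in $F=\bigcap_NX_{N,n_N}$, as a limit of Riemann integrals over cubes. Point evaluations are continuous on $F$, so the integral equals $(2\pi)^df$ by \eqref{inv}. As $q$ is continuous on $F$,
\[
q(f)\leq Q(f):=(2\pi)^{-d}\int_{\R^{2d}}|u_z(f)|\,w(z)\dd z.
\]
By Step 2 and Proposition \ref{p:est}$(b)$, there is $K$ such that $Q\leq C_k\|\cdot\|_{K,k}$ on $X_{K,k}$ for every $k$. Thus $Q$ is a continuous seminorm on all of $X_K$, and $q$ is continuous on $\ZZ$.
\end{proof}

\begin{proof}[Proof of $(iii)\Rightarrow(i)$ in Theorem \ref{t:main}]
Suppose that $(i)$ fails.

\smallskip
\emph{Step 1. There is $N$ such that for each $j\geq N$ there are indices $m_j,K_j$ and points $z_{j,k}\in\R^{2d}$, $k\geq j$, with}
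\begin{equation}\label{bad}
k\,a_{j,m_j}(z_{j,k})\leq a_{N,j}(z_{j,k})\leq a_{K_j,k}(z_{j,k}).
\end{equation}
We choose $z_{j,k}=(x,\xi)$, using that $r=e^{\omega(\xi)}$ takes every value in $[1,\infty)$.

\emph{Beurling case.} Let $N=1$. Since $\DN$ fails for $\lambda=1/j$, there are $m_j$ and $\theta\in(0,1)$ such that for each $k\geq j$ some $x$ satisfies
\[
v_{1/m_j}(x)\geq k\,v_{1/j}(x)^\theta v_{1/k}(x)^{1-\theta}.
\]
Fix $K_j\geq1+j/(1-\theta)$ and choose $\xi$ with $r^{K_j-1}=v_{1/k}(x)/v_{1/j}(x)$. At $(x,\xi)$ we then have $a_{1,j}=a_{K_j,k}$. Moreover $v_{1/m_j}(x)\geq k\,r^jv_{1/j}(x)$, so that $k\,a_{j,m_j}\leq1/v_{1/j}(x)\leq a_{1,j}$.

\emph{Roumieu case.} Since $\OO$ fails, there is $N$ such that for each $j\geq N$ there are $K_j\geq j$ and $\theta\in(0,1)$ with the following property: for each $k\geq j$ some $x$ satisfies
\[
v_j(x)\geq k\,v_N(x)^\theta v_{K_j}(x)^{1-\theta}.
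\]
Fix $m_j\geq j/\theta$ and choose $\xi$ with $r^{1/j}=v_N(x)/v_{K_j}(x)$. At $(x,\xi)$ we then have $a_{N,j}=1/v_{K_j}(x)\leq a_{K_j,k}$. Moreover $v_j(x)\geq k\,r^{1/m_j}v_{K_j}(x)$, so that $k\,a_{j,m_j}\leq a_{N,j}$.

\smallskip
\emph{Step 2. The space $\ZZ$ is not barrelled.} Define
\[
q(f)=\sup_{k\geq j\geq N}a_{N,j}(z_{j,k})\,|u_{z_{j,k}}(f)|,\qquad f\in\ZZ.
\]
This supremum is finite. Indeed, given $f$, use \eqref{coef} to choose for each $K$ an index $n_K$ such that $a_{K,n_K}(z)u_z(f)$ is bounded in $z$. The terms with $j\geq n_N$ are then uniformly bounded. For each of the finitely many other $j$, the terms with $k\geq n_{K_j}$ are bounded by the second inequality in \eqref{bad}. Only finitely many terms remain. As the $u_z$ are continuous, $\{q\leq1\}$ is a barrel in $\ZZ$.

If $\ZZ$ were barrelled, $q$ would be dominated by a continuous seminorm on some $X_K$. By Proposition \ref{p:est}$(a)$, there would be $M$ such that $q(e_z)\leq C_ma_{M,m}(z)$ for all $m$ and $z$. Take $j\geq\max\{M,N\}$ and $m=m_j$. Since $u_z(e_z)=1$, \eqref{bad} would give
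\[
k\,a_{j,m_j}(z_{j,k})\leq a_{N,j}(z_{j,k})\leq q(e_{z_{j,k}})\leq C_{m_j}\,a_{j,m_j}(z_{j,k})
\]
for all $k\geq j$, which is impossible.
\end{proof}

\begin{remark}
The same argument proves Grothendieck's theorem on $\mathcal{O}_M$. Let $X_{N,n}$ be the space of $C^N$-functions whose derivatives up to order $N$ are $O((1+|t|)^n)$. Put $r=1+|\xi|$ and $v_{1/n}(x)=(1+|x|)^n$, and take $\psi$ smooth with compact support and $\int\psi(t)\psi(-t)\dd t=1$. By the Leibniz rule and integration by parts, Proposition \ref{p:est} holds with $M=N+d+1$ and $n=m+d+1$. The Beurling case of the proof of $(i)\Rightarrow(ii)$ then applies without change.
\end{remark}

\end{document}
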